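# Storage of Multiphoton States of Unknown Waveform in Coupled Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that coupled resonators can store light with any number of photons without knowledge of the pulse shape or arrival time, and without modulating any coupling. Each photon is added to one bimodal cavity while an idler photon carries away its waveform. When the addition amplitude is independent of the number of photons already stored, the nonlinear dynamics is exactly solvable. The memory acts as linear loss followed by dephasing in the total photon number, which is unavoidable when the carrier phase is unknown. For a Gaussian pulse lasting twenty field decay times, two input cavities give an efficiency per photon above 99.999% for every delay and for coupling errors up to 5%. No passive linear single-mode memory can guarantee more than 99.32% under delays of 5% of the pulse duration. We also prove an error bound for a realization whose only nonlinear couplings are trilinear.

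*Introduction*—Quantum networks need devices that take a state of light from a transmission line and hold it until it is required [1,2]. The same operation charges a quantum battery from a pulsed source [3]. In a cavity, the usual method is to shape a control so that the reflection of a known pulse cancels. It has been developed for single atoms [4], tunable couplers [5,6] and short pulses [7]. Solak *et al.* [8] applied it to two coupled resonators, deriving a modulation $g(t)$ for single-photon and coherent pulses and studying errors in its amplitude and timing.

These protocols capture one temporal mode, which must be known in advance. Multiresonator memories accept many waveforms [9], but need a storage mode for each independent one. Churilov [10] recently established the sharp broadband limit of their input stage, and noted that a linear map into a finite register has zero worst-case efficiency on a full frequency band.

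For one photon there is a known alternative. A polarization qubit can be written into atoms by a process in which an outgoing photon removes the temporal information [11–14]. Lescanne *et al.* [15] used this principle, in the form of three-wave mixing with a lossy resonator, to detect microwave photons of unknown shape. These schemes do not extend directly to several photons. An atom saturates, while an oscillator responds more strongly with each photon stored and so loses impedance matching.

In this work, we extend waveform-independent storage to every photon number, keeping a single bimodal storage cavity. We use a normalized creation operator of the Susskind–Glogower type [16], versions of which have been proposed and realized for other tasks [17,18]. Our main result is that this coupling turns any passive linear absorber into a multiphoton memory whose efficiency equals the absorptance. It covers polarization-entangled states and coherent pulses, as well as arbitrary single-mode states accompanied by a reference pulse. All results are analytical.

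*Model*—An input cavity A has two degenerate polarization modes $a_\sigma$, $\sigma=H,V$, coupled to a line C with field decay rate $\kappa$. A lossless storage cavity B has modes $b_\sigma$ and total photon number $N_B$. A single-mode idler resonator $e$ decays at rate $\kappa$ into a separate line, which is not measured. In the rotating frame, with $\hbar=1$ and Markovian lines [19], the Hamiltonian is $H=H_0+V$. Here $H_0$ describes the lines and their linear couplings to the resonators, and

$$
V=ig\,e^\dagger\sum_\sigma a_\sigma T_\sigma^\dagger+\text{H.c.},\qquad T_\sigma^\dagger=b_\sigma^\dagger\,(N_B+1)^{-1/2}. \tag{1}
$$

The coupling $g$ is constant. The resonators and the idler line start empty. Pulses are taken to vanish before some finite time; those with infinite tails follow as limits.

The argument applies to any passive linear network of signal resonators that treats both polarizations alike, joined to a passive linear network of idler resonators by terms of the form (1), all sharing the same B. Intrinsic losses of signal and idler resonators count as additional signal and idler lines.

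We define the *linear twin* of the device by deleting B and the polarization label, so that each term (1) becomes $ig\,e^\dagger a+\text{H.c.}$ We assume that all resonances of the twin are damped. We write $\eta(\omega)$ for the probability that a photon of frequency $\omega$ leaves the twin through an idler line.

*Single-Photon State*—For one photon with normalized waveform $\alpha_{\rm in}(t)$, we have $T_\sigma^\dagger|0\rangle=b_\sigma^\dagger|0\rangle$. The amplitudes for a photon in A, and for an idler together with a photon in B, obey the equations of the twin:

$$
\dot c_a=-\kappa c_a-gc_e+\sqrt{2\kappa}\,\alpha_{\rm in},\qquad \dot c_e=gc_a-\kappa c_e . \tag{2}
$$

With $\alpha_{\rm out}=\sqrt{2\kappa}\,c_a-\alpha_{\rm in}$, the reflection amplitude is $(\kappa^2+\omega^2-g^2)/[(\kappa-i\omega)^2+g^2]$. The reflection probability is therefore

$$
R(\omega)=1-\eta(\omega)=\frac{(\kappa^2+\omega^2-g^2)^2}{(\kappa^2+\omega^2-g^2)^2+4\kappa^2g^2}. \tag{3}
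$$

Every emitted idler leaves a photon in B with the incoming polarization. The storage efficiency is

$$
\bar\eta=\int d\omega\,|\tilde\alpha_{\rm in}(\omega)|^2\,\eta(\omega), \tag{4}
$$

where $\tilde\alpha_{\rm in}$ is the normalized spectrum. It does not depend on the arrival time.

This case is the known mechanism of Refs. [11,12,15]. To see why more photons require the normalization in Eq. (1), replace $T_\sigma^\dagger$ by $b_\sigma^\dagger$. A photon meeting $k$ stored photons of its own polarization then sees the coupling $g\sqrt{k+1}$. For $g=\kappa$ and $\omega=0$ it is reflected with probability $[k/(k+2)]^2$.

*Multiphoton States*—We first let all photons have the same polarization $u$, and denote by $|k;u\rangle$ the state of $k$ such photons in one temporal mode. The sum in Eq. (1) is independent of the polarization basis. In the basis $(u,u_\perp)$,

$$
T_u^\dagger|k;u\rangle=|k+1;u\rangle,\quad T_u|k+1;u\rangle=|k;u\rangle,\quad T_{u_\perp}|k;u\rangle=0 . \tag{5}
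$$

Let $|\xi\rangle$ be any state of the signal part of the twin. Let $|\zeta_k\rangle$ be any state of its idler part with exactly $k$ photons, counting those in the lines. Define the isometry

$$
W_u\,|\xi\rangle|\zeta_k\rangle=|\xi;u\rangle\,|\zeta_k\rangle\,|k;u\rangle_B , \tag{6}
$$

which gives each signal photon the polarization $u$ and places one photon in B for each idler.

The linear part $H_0$ conserves the idler number and the polarization, so it acts identically on both sides of Eq. (6). On the range of $W_u$, the $u_\perp$ terms of $V$ vanish, because both $a_{u_\perp}$ and $T_{u_\perp}$ give zero. By Eq. (5), the term $e^\dagger a_uT_u^\dagger$ acts as $e^\dagger a$. Its adjoint acts as $a^\dagger e$, including at $k=0$, where both give zero.

The interaction is bounded in each such sector of fixed incoming photon number. Its Dyson series therefore converges, and term by term we obtain

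$$
e^{-iHt}\,W_u=W_u\,e^{-iH_{\rm twin}t}. \tag{7}
$$

Thus the photons scatter independently, however many are in the resonators at once.

Now let $n$ photons arrive in a state $\psi\otimes\varphi$. Here $\psi$ is a permutation-symmetric polarization state, which we identify with an $n$-photon state of two modes. The function $\varphi(\omega_1,\dots,\omega_n)$ is any normalized symmetric spectral amplitude.

Let $S$ be the one-photon scattering map of the twin into its idler lines. For $\psi=u^{\otimes n}$, Eq. (7) shows that the final component with $n$ photons in B is $|n;u\rangle_B\otimes S^{\otimes n}\varphi$. The second factor does not depend on $u$, and the vectors $u^{\otimes n}$ span the symmetric subspace. By linearity, this component is $|\psi\rangle_B\otimes S^{\otimes n}\varphi$ for every $\psi$.

Hence **all $n$ photons are stored with probability**

$$
P_n=\int d^n\omega\,|\varphi|^2\prod_{i=1}^n\eta(\omega_i)\;\ge\;1-n\langle 1-\eta\rangle , \tag{8}
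$$

**and in that event the state of B is exactly $\psi$.** The average is over the one-photon spectrum of $\varphi$. The argument also holds when $\psi$ is entangled with another system.

When all photons share one waveform, we obtain the complete channel. Equation (7) gives

$$
|n;u\rangle_{\rm in}\to\sum_{k=0}^n\sqrt{\binom nk\bar\eta^{\,k}(1-\bar\eta)^{n-k}}\;|k;u\rangle_B\,|n-k;u\rangle_{\rm out}\,|k\rangle_I . \tag{9}
$$

The idler Fock states $|k\rangle_I$ are orthonormal and independent of $u$ and $n$. Without them, Eq. (9) is the action of a beam splitter of transmissivity $\bar\eta$ on both polarizations. Extending by linearity and tracing out the lines, **every two-mode input state $\rho$ is stored as**

$$
\rho_B=\mathcal D\big(\mathcal L_{\bar\eta}(\rho)\big),\qquad \mathcal D(\rho)=\sum_N\Pi_N\,\rho\,\Pi_N . \tag{10}
$$

Here $\mathcal L_{\bar\eta}$ is the pure-loss channel and $\Pi_N$ projects on total photon number $N$. The waveform enters only through $\bar\eta$. Nothing has to be switched off afterwards, since $V$ annihilates every state in which A and the idler resonator are empty.

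*Coherent States*—By Eq. (10), a coherent pulse with mean photon number $n_p$ leaves B in the incoming polarization, with a Poisson distribution of mean $\mu=\bar\eta n_p$. The efficiency is the same at every intensity.

Almost all this energy can be extracted as work when $\mu\gg1$. Order the Fock states by their distance from $\mu$, and map them unitarily onto $|0\rangle,|1\rangle,\dots$. The state $|k\rangle$ goes to a level no higher than $2|k-\mu|$. The remaining mean energy is at most $2\sqrt\mu$ quanta, so the extractable work is at least $\mu-2\sqrt\mu$ quanta.

A coherent pulse can also serve as a phase reference, in the standard way [20]. Let an arbitrary state $\rho_H$, such as a cat or squeezed state, occupy polarization $H$. Let a coherent pulse with the same unknown waveform occupy $V$. Passive optics followed by photon counting cannot detect $\mathcal D$, so homodyne detection against the stored reference is unaffected by it.

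The signal can also be isolated by the relabeling $|m\rangle_H|l\rangle_V\to|m\rangle|m+l\rangle$, followed by discarding the second register. We show in the Supplemental Material that this recovers $\mathcal L_{\bar\eta}(\rho_H)$ with entanglement fidelity

$$
\mathcal F\ge 1-\frac{{\rm Var}(m)}{\mu}. \tag{11}
$$

The variance is that of the photon number in $\mathcal L_{\bar\eta}(\rho_H)$, and $\mu$ is the stored reference photon number. The bound is independent of how many waveforms are possible.

A mean-field picture, which we use only for interpretation, connects this to Ref. [8]. A bright reference gives the $H$ modes the effective coupling $g\langle e\rangle/\sqrt{\langle N_B\rangle}$. For a real waveform and vanishing reflection, Eq. (2) and photon conservation make this equal to

$$
\frac{\kappa\alpha_{\rm in}-\dot\alpha_{\rm in}}{\sqrt{2\kappa}}\left(\int^t\alpha_{\rm in}^2\,dt'-\frac{\alpha_{\rm in}^2}{2\kappa}\right)^{-1/2}.
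$$

Up to a sign, this is the modulation of Ref. [8]. Here the pulse generates it by itself.

*Discussions*—We use the benchmark of Ref. [8], a Gaussian pulse $\alpha_{\rm in}\propto\exp(-4\ln2\,t^2/t_p^2)$ with $\kappa t_p=20$. For $x=\omega^2/\kappa^2$, its spectral moments are $\langle x^m\rangle=(2m-1)!!\,v^m$, with $v=4\ln2/(\kappa t_p)^2<0.00694$. At $g=\kappa$, Eq. (3) gives $R\le x^2/4$. Hence $1-\bar\eta\le3v^2/4<3.7\times10^{-5}$ for every delay.

To tolerate coupling errors, place $K$ input cavities along a unidirectional line, each with its own idler resonator and all writing into the same B. The twin is then a cascade, so $1-\eta=\prod_jR_j$. If each $g_j/\kappa$ lies anywhere in $[0.95,1.05]$, Eq. (3) gives $\sqrt{R_j}\le(c+x)/1.9$ with $c=0.0975$. For $K=2$,

$$
1-\bar\eta\le\frac{c^4+4c^3v+18c^2v^2+60cv^3+105v^4}{1.9^4}<10^{-5}. \tag{12}
$$

Further cavities reduce the error exponentially on any finite band. Since $R_j(\omega)<1$ at every frequency, dominated convergence also gives $\bar\eta\to1$ as $K\to\infty$ for every pulse, however short. This convergence is uniform over couplings in any compact subset of $(0,\infty)$.

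One can instead keep a single input cavity and use several idler resonators. For a cavity coupled to finitely many damped resonators, Ref. [10] shows that the infimum of $\max_{|\omega|\le\Omega}R(\omega)$ is the Bode–Fano value, $e^{-2\pi\kappa/\Omega}$ in our units. That result concerns transfer into outgoing fields. Equation (8) converts it into a bound on the storage loss per photon, for every waveform in the band, with only two storage modes.

No passive linear memory of comparable size can match this, whatever its modulation. Suppose it has $M$ storage modes per polarization and treats both polarizations alike. Let $\bar\eta_\tau$ be its efficiency for the Gaussian pulse delayed by $\tau$. We show in the Supplemental Material that

$$
\min_\pm\bar\eta_{\pm\tau}\le\frac{1+2^{-8\tau^2/t_p^2}}{2}\quad(M=1),\qquad
\frac1\Delta\int_0^\Delta\bar\eta_\tau\,d\tau\le1.51\,\frac{Mt_p}{\Delta}. \tag{13}
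$$

For $\tau=0.05\,t_p$, the first bound is below 99.32%. The figure of 99.99% reported in Ref. [8] therefore cannot hold for delays of both signs equal to 5% of $t_p$. The second bound shows that a linear memory needs a number of storage modes proportional to the timing uncertainty $\Delta$.

The dephasing in Eq. (10) is a necessary cost. If the carrier phase is uniformly unknown, the incoming state is already $\mathcal D(\rho)$. Even with known phases, no receiver can retain coherence with the vacuum for many waveforms.

To see this, let $\Lambda$ be any channel from the field to B. Let $|\psi;j\rangle$ be a state $\psi$ with $n\ge1$ photons, placed in the $j$th of several orthonormal waveforms. The retained coherence is

$$
z_j=\langle\psi|\Lambda\big(|\psi;j\rangle\langle0|\big)|0\rangle=\langle0|\Lambda^*\big(|0\rangle\langle\psi|\big)|\psi;j\rangle .
$$

The adjoint map $\Lambda^*$ does not increase the operator norm, so Bessel's inequality gives $\sum_j|z_j|^2\le1$.

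Equation (8) also covers entangled photons that do not share a waveform. Let $n$ photons arrive in separate time bins, each with its own unknown shape and delay, in the polarization state $(|H\rangle^{\otimes n}+|V\rangle^{\otimes n})/\sqrt2$. They are stored as $(|n,0\rangle+|0,n\rangle)/\sqrt2$ with probability at least $1-\sum_i(1-\bar\eta_i)$. Under the conditions of Eq. (12), this exceeds 99.99% for ten photons. The device thus performs the compression of symmetric qubit states [21] without any control sequence.

Finally, the operator $(N_B+1)^{-1/2}$ need not be engineered directly. Introduce a two-level system with lowering operator $s$ and a lossless counter resonator $d$, both initially unexcited. Replace $V$ by

$$
V'=iG\,s^\dagger Q+\text{H.c.},\qquad Q=\sum_\sigma a_\sigma b_\sigma^\dagger+3\,e\,d . \tag{14}
$$

The resonator $e$ is now lossless. It is coupled linearly, with strength $\sqrt{10}\,\kappa_*$, to a second idler resonator $e'$ that decays at rate $\kappa_*=0.9\kappa$.

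The counter gains one photon for each photon stored. Both terms of $Q$ therefore acquire the same bosonic enhancement, which cancels from the dark-state condition $Q|\Psi\rangle=0$. This resembles dark-state storage in atomic ensembles [22], with the photon numbers of B and $d$ setting the two control amplitudes.

In the Supplemental Material we prove the following. For any input with at most $n$ photons in an absolutely continuous waveform, the late-time state of B is within trace distance

$$
\delta_n\le\frac{1.1\sqrt{n\kappa}\int|\dot\alpha_{\rm in}|\,dt+3.6\,\kappa\sqrt{n(n-1)}}{G} \tag{15}
$$

of Eq. (10). The efficiency $\bar\eta$ is given by Eqs. (3) and (4) with both $g$ and $\kappa$ replaced by $\kappa_*$. For the benchmark pulse, $1-\bar\eta<5.6\times10^{-5}$.

The limiting channel is independent of $G$, so an overall amplitude error only changes $\delta_n$. The proof also allows $G$ to drift during the pulse. An error in the ratio of the two terms of $Q$ is not cancelled.

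*Conclusions*—We have shown that one bimodal cavity can store multiphoton states of unknown waveform using constant couplings. The memory channel is given exactly for every photon number, and its efficiency is that of a linear absorber. Timing errors have no effect, and coupling errors are suppressed exponentially in the number of input cavities. For retrieval, the conversion can be turned off and the state released by the time reverse of a linear capture protocol [7,8].

These gains require a nonlinearity that is strong at the single-photon level, and the bound for the trilinear realization is useful only when $G\gg n\kappa$. We have assumed a lossless storage cavity, counter and two-level system. The memory does not preserve polarization states that lack permutation symmetry, and it needs a reference pulse to retain coherence between different signal photon numbers.

## Supplemental Material

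*Fidelity with a reference pulse*—After loss, the reference is a coherent state with amplitudes $\sqrt{p_l}$, where $p_l$ is the Poisson distribution of mean $\mu$. We measure the signal phase relative to the reference. The discarded register contains the total photon number, so $\mathcal D$ has no effect on the decoded state.

Decoding multiplies the $(m,m')$ element of $\mathcal L_{\bar\eta}(\rho_H)$ by $\gamma_{|m-m'|}$, where $\gamma_j=\sum_l\sqrt{p_lp_{l+j}}$. If $q_m$ are the diagonal elements of that state, then

$$
\mathcal F=\sum_{m,m'}q_mq_{m'}\gamma_{|m-m'|}.
$$

The quantity $2(1-\gamma_j)$ is the squared distance between the unit vector $(\sqrt{p_l})$ and its shift by $j$ places. The triangle inequality gives $1-\gamma_j\le j^2(1-\gamma_1)$.

Next, $\gamma_1=\sum_lp_l\sqrt{l/\mu}$. For $y\ge0$ we have $\sqrt y\ge(3y-y^2)/2$, because the difference is $\sqrt y\,(\sqrt y-1)^2(\sqrt y+2)/2$. Averaging with $y=l/\mu$ gives $\gamma_1\ge1-1/(2\mu)$. Since $\sum q_mq_{m'}(m-m')^2=2\,{\rm Var}(m)$, Eq. (11) follows.

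*Limits of linear memories*—A passive linear memory maps a waveform to $M$ stored amplitudes by a contraction. Hence there are orthonormal functions $h_1,\dots,h_M$ with

$$
\bar\eta_\tau\le\sum_i|\langle h_i,\alpha_\tau\rangle|^2,\qquad \alpha_\tau(t)=\alpha_{\rm in}(t-\tau).
$$

For $M=1$, the sum $\bar\eta_\tau+\bar\eta_{-\tau}$ is at most the largest eigenvalue of $|\alpha_\tau\rangle\langle\alpha_\tau|+|\alpha_{-\tau}\rangle\langle\alpha_{-\tau}|$. That eigenvalue is $1+|\langle\alpha_\tau,\alpha_{-\tau}\rangle|$, which equals $1+2^{-8\tau^2/t_p^2}$ for the Gaussian.

For general $M$, Plancherel's theorem gives

$$
\int|\langle h_i,\alpha_\tau\rangle|^2d\tau\le2\pi\max_\omega|\tilde\alpha_{\rm in}|^2=t_p\sqrt{\frac{\pi}{2\ln2}}<1.51\,t_p .
$$

These two estimates prove Eq. (13).

*Trilinear realization*—We allow $G(t)$ to be continuously differentiable and bounded below by a positive constant.

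Let $N_I$ be the total idler number, including the line. Extend $W_u$ so that a state with $k$ idlers and two-level occupation $m\in\{0,1\}$ has $k$ photons in $d$ and $k+m$ photons of polarization $u$ in B.

On such a state with $m=0$, the term $s^\dagger a_ub_u^\dagger$ supplies a factor $\sqrt{k+1}$ and leaves $k$ idlers. The term $s^\dagger ed$ supplies $\sqrt k$ and leaves $k-1$ idlers. In both cases the factor is $\sqrt{N_I+1}$, evaluated in the final state. On a state with $m=1$, both adjoint terms supply $\sqrt{k+1}$. The range of $W_u$ is invariant, and on it

$$
V'=iG\,s^\dagger\sqrt{N_I+1}\;q+\text{H.c.},\qquad q=a+3e . \tag{S1}
$$

We compare this dynamics with a one-photon wave function $\phi(t)$, including its parts in the lines, that is constrained by $q|\phi\rangle=0$. It obeys

$$
(\partial_t+iH_0)|\phi\rangle=-F(t)\,q^\dagger|0\rangle ,
$$

where $F$ enforces the constraint. The forcing is orthogonal to $\phi$, so $\phi$ remains normalized. In components,

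$$
\begin{aligned}
\dot c_a&=-\kappa c_a+\sqrt{2\kappa}\,\alpha_{\rm in}-F,\\
\dot c_e&=-\sqrt{10}\,\kappa_*c_{e'}-3F,\\
\dot c_{e'}&=\sqrt{10}\,\kappa_*c_e-\kappa_*c_{e'},\qquad c_a+3c_e=0 .
\end{aligned} \tag{S2}
$$

After eliminating $F$, the pair $(c_a/\sqrt{0.9},\,-c_{e'})$ satisfies Eq. (2) with $g$ and $\kappa$ replaced by $\kappa_*$. The output field is also that of Eq. (2) with these values. Thus $\phi$ scatters with the efficiency stated after Eq. (15).

Substituting the solution into the first line of Eq. (S2) gives

$$
F=\sqrt{2\kappa}\,\big(0.1\,\alpha_{\rm in}+w*\alpha_{\rm in}\big),\qquad
w(t)=\kappa_*e^{-\kappa_*t}\big(0.9\sin\kappa_*t-0.1\cos\kappa_*t\big) \tag{S3}
$$

for $t\ge0$, with $w=0$ for $t<0$. The Cauchy–Schwarz inequality gives $\|w\|_1\le0.9\sqrt{2/5}+0.1\sqrt{3/5}<0.65$. Young's convolution inequality then yields

$$
\|\dot F\|_1\le\tfrac34\sqrt{2\kappa}\,\|\dot\alpha_{\rm in}\|_1,\qquad \|F\|_2^2\le\tfrac98\kappa . \tag{S4}
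$$

We may assume $\|\dot\alpha_{\rm in}\|_1<\infty$, so $F$ tends to zero at late times.

Let $\Phi_m$ be the normalized state of $m$ photons in $\phi$, with the two-level system unexcited. It satisfies

$$
q\Phi_m=0,\qquad \|q^\dagger\Phi_m\|=\sqrt{10},\qquad (\partial_t+iH_0)\Phi_m=-\sqrt m\,F\,q^\dagger\Phi_{m-1}.
$$

Consider the trial state

$$
\Phi=\Phi_n+\sqrt n\,\frac FG\,s^\dagger(N_I+1)^{-1/2}\Phi_{n-1}. \tag{S5}
$$

By Eq. (S1) and $s^{\dagger2}=0$, we have $iV'\Phi=\sqrt n\,Fq^\dagger\Phi_{n-1}$. This exactly cancels the forcing of $\Phi_n$. Since $N_I$ commutes with $H_0$, what remains is

$$
(\partial_t+iH_0+iV')\Phi=\sqrt n\,s^\dagger(N_I+1)^{-1/2}\left[\partial_t\!\left(\frac FG\right)\Phi_{n-1}-\sqrt{n-1}\,\frac{F^2}{G}\,q^\dagger\Phi_{n-2}\right].
$$

The last term is absent for $n=1$. The correction in Eq. (S5) vanishes before the pulse and at late times. By Duhamel's formula and unitarity, the late-time norm distance between the exact state and $\Phi_n$ is at most

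$$
\delta_n=\sqrt n\int\left|\partial_t\!\left(\frac FG\right)\right|dt+\sqrt{10\,n(n-1)}\int\frac{|F|^2}{G}\,dt . \tag{S6}
$$

This proves the estimate for inputs $|n;u\rangle$. The exact map $U$ and the ideal map $U_0:|n;u\rangle\mapsto W_u\Phi_n$ are both linear and commute with polarization rotations. These rotations act irreducibly on the $n$-photon input space. By Schur's lemma, $(U-U_0)^\dagger(U-U_0)$ is a multiple of the identity, so the same estimate holds for every $n$-photon polarization state.

Different input photon numbers have orthogonal images, because the number of signal photons plus $N_B$ is conserved. Since $\delta_n$ increases with $n$, the estimate extends to all inputs with at most $n$ photons, including those entangled with another system.

Tracing out everything except B turns $U_0$ into the channel (10) and cannot increase the trace distance. For constant $G$, Eqs. (S4) and (S6) give Eq. (15).

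## References

[1] H. J. Kimble, Nature **453**, 1023 (2008).

[2] A. I. Lvovsky, B. C. Sanders, and W. Tittel, Nat. Photonics **3**, 706 (2009).

[3] F. Campaioli *et al.*, Rev. Mod. Phys. **96**, 031001 (2024).

[4] J. Dilley, P. Nisbet-Jones, B. W. Shore, and A. Kuhn, Phys. Rev. A **85**, 023834 (2012).

[5] J. Wenner *et al.*, Phys. Rev. Lett. **112**, 210501 (2014).

[6] H. I. Nurdin, M. R. James, and N. Yamamoto, arXiv:1609.05643.

[7] J. S. Kollath-Bönig *et al.*, Phys. Rev. Applied **22**, 044038 (2024).

[8] L. O. R. Solak, C. M. Diniz, D. Z. Rossatto, A. S. M. de Castro, C. A. Downing, and C. J. Villas-Boas, arXiv:2502.20116.

[9] A. R. Matanin *et al.*, Phys. Rev. Applied **19**, 034011 (2023).

[10] M. V. Churilov, arXiv:2607.10704.

[11] G. W. Lin, X. B. Zou, X. M. Lin, and G. C. Guo, arXiv:0807.1568.

[12] H. Tanji, S. Ghosh, J. Simon, B. Bloom, and V. Vuletić, Phys. Rev. Lett. **103**, 043601 (2009).

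[13] N. Kalb, A. Reiserer, S. Ritter, and G. Rempe, Phys. Rev. Lett. **114**, 220501 (2015).

[14] O. Bechler *et al.*, Nat. Phys. **14**, 996 (2018).

[15] R. Lescanne *et al.*, Phys. Rev. X **10**, 021038 (2020); arXiv:1902.05102.

[16] L. Susskind and J. Glogower, Physics **1**, 49 (1964).

[17] D. K. L. Oi, V. Potoček, and J. Jeffers, Phys. Rev. Lett. **110**, 210504 (2013).

[18] J. M. Gertler *et al.*, Nature **590**, 243 (2021).

[19] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[20] S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

[21] L. A. Rozema *et al.*, Phys. Rev. Lett. **113**, 160504 (2014).

[22] M. Fleischhauer and M. D. Lukin, Phys. Rev. A **65**, 022314 (2002).
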